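\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Ex}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\KL}[2]{\mathrm{D}\!\left(#1 \,\middle\|\, #2\right)}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lower Bounds for Building a Heap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    We consider the number of comparisons needed to arrange $n$ keys
    into a binary heap. Counting heaps gives a lower bound of
    $c_0 n - o(n)$, where $c_0 = 1.3644\ldots$, and Li and Reed raised
    the constant to about $1.37$ for the worst case. We prove that
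    every deterministic algorithm needs more than $1.401n$ comparisons
    in the worst case, for all large $n$. We also prove that the
    counting bound cannot be attained on average, even with
    randomization: the expected number of comparisons is at least
    $(c_0+\eps)n$, for an absolute constant $\eps>0$.
\end{abstract}

\section{Introduction}

A \emph{binary heap} stores $n$ keys at the nodes of a complete binary
tree, so that each key is larger than the keys at its children.
Williams \cite{williams} introduced heaps in 1964, and in the same year
Floyd \cite{floyd} showed how to build one with at most $2n$
comparisons. Gonnet and Munro \cite{gm} lowered this to $1.625n+o(n)$,
and McDiarmid and Reed \cite{mr} gave an algorithm that makes about
$1.52n$ comparisons on average. The optimal constant is unknown in both
settings; see \cite{eek} for an account of the problem. In this paper we
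improve the lower bounds in both.

\paragraph{The Heap Construction Problem.}
Let $T_n$ be the complete binary tree with $n$ nodes: all its levels are
full except possibly the last, which is filled from the left. The input
is a set of $n$ distinct keys, accessible only through comparisons. The
output is a placement of the keys at the nodes of $T_n$ that forms a
heap. Only comparisons are charged.

\paragraph{Earlier lower bounds.}
Let $s_v$ be the number of nodes in the subtree of a node $v$.
\begin{itemize}
    \item Every key other than the maximum has to lose a comparison.
    This gives the bound $n-1$.

    \item A fixed placement is a heap for a fraction $\prod_v 1/s_v$ of
    the input orders \cite{knuth}. Hence one needs at least
    \begin{equation}\label{eq:c0}
        \sum_v \log s_v \;\ge\; c_0 n - O(\log^2 n),
        \qquad
        c_0=\sum_{h\ge 1}\frac{\log (2^h-1)}{2^h}=1.3644\ldots,
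    \end{equation}
    comparisons \cite{gm}. This is an instance of the information bound
    for producing a partial order \cite{schonhage}. It also holds on
    average, and we know of no better bound for that setting.

    \item Carlsson and Chen \cite{cc} claimed a worst-case bound of
    about $1.5n$. Li and Reed \cite{lr} showed that the adversary
    argument behind this claim is incorrect, and proved a bound of about
    $1.37n$. To our knowledge, theirs is the best previous bound.
\end{itemize}

We prove the following two theorems.

\begin{theorem}\label{thm:worst}
    Every deterministic algorithm for heap construction makes at least
    $c_1 n - O(\log^2 n)$ comparisons in the worst case, where
    \[
        c_1=\log 3-\tfrac{1}{16}\log 7.65 > 1.401 .
    \]
\end{theorem}

\begin{theorem}\label{thm:average}
    There is a constant $\eps>0$ such that, for all sufficiently large
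    $n$, every algorithm that always outputs a heap makes at least
    $(c_0+\eps)n$ comparisons in expectation on a uniformly random input
    order. The algorithm may be randomized.
\end{theorem}

Neither theorem determines the optimal constant. The $\eps$ that we
obtain is tiny, and the content of Theorem~\ref{thm:average} is that the
information bound is off by a linear term.

Both proofs exploit the three-node subtrees at the bottom of the heap.
Such a subtree accounts for $\log 3$ bits in \eqref{eq:c0}, although it
takes two comparisons to connect its keys. For Theorem~\ref{thm:worst}
we secretly declare about two thirds of the keys to be small, and decide
comparisons between them by coin flips. The algorithm then pays one bit
for each heap edge between small keys, and it also pays for the
information it needs about the other keys. Fixing a partition of the
keys and counting the outcomes inside a part is the leaf-counting method
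that Fussenegger and Gabow \cite{fg} and Bent and John \cite{bj}
developed for selection. In selection the output essentially determines
the partition. A heap does not, so we sum over all partitions that are
compatible with it.

Throughout, $\log$ is to base $2$. A binary tree is \emph{perfect} if
all its levels are full. The nodes of $T_n$ whose subtrees are not
perfect lie on one path from the root. We view a deterministic algorithm
as a decision tree, and call its leaves \emph{outcomes}, to keep them
apart from the leaves of $T_n$. We may assume that it never makes a
comparison whose answer follows from earlier answers. The answers leading
to an outcome then form an acyclic graph, with edges directed from the
larger key to the smaller. The output has to be a heap for every linear
order consistent with this graph. Therefore:
\begin{quote}
    $(\ast)$\quad If an outcome places key $x$ at the parent of key $y$,
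    then its graph contains a directed path from $x$ to $y$.
\end{quote}

\section{The Worst-Case Lower Bound}

We first bound the number of outcomes in terms of an integral that
depends only on $T_n$. We then estimate the integral.

\subsection{Counting Outcomes}

\begin{defn}
    Fix $a\in[0,1]$. For $u,u'\in[0,1]$ let
    \[
        w(u,u')=
        \begin{cases}
            1/2 & \text{if } u\le a \text{ and } u'\le a,\\
            1   & \text{if } u>a \text{ and } u>u',\\
            0   & \text{otherwise.}
        \end{cases}
    \]
    The \emph{weight} of a rooted tree $T$ is
    \[
        Z(T)=\int_{[0,1]^{T}}\ \prod_{(v,v')} w(u_v,u_{v'})\,du ,
    \]
    where the product is over the pairs in which $v$ is the parent of
    $v'$.
\end{defn}

\begin{lemma}\label{lem:count}
    For every $a$, a decision tree for heap construction has at least
    $1/Z(T_n)$ outcomes. In particular, its depth is at least
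    $\log(1/Z(T_n))$.
\end{lemma}

\begin{proof}
    Give each key $x$ an independent uniform value $u_x\in[0,1]$, and
    call $x$ \emph{small} if $u_x\le a$. Walk down the decision tree as
    follows. A comparison between two small keys is answered by a fresh
    fair coin. Any other comparison is won by the key of larger value.
    Both answers are available at every node, so the walk ends at an
    outcome. It ends at the outcome $\ell$ with probability
    \[
        p_\ell=\int_{[0,1]^n}\ \prod_{(x,y)\in E_\ell} w(u_x,u_y)\,du,
    \]
    where $E_\ell$ is the edge set of the graph of $\ell$. As these
    probabilities sum to one, it suffices to prove $p_\ell\le Z(T_n)$.

    Identify each key with the node at which $\ell$ places it. Fix
    distinct values for which the integrand is positive. The integrand
    then equals $2^{-k}$, where $k$ is the number of edges of $E_\ell$
    between small keys. Moreover, $\max(u_x,a)$ does not increase along
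    any directed path of $E_\ell$.

    Let $x$ be the parent of $y$ in $T_n$, and take the path given by
    $(\ast)$. If $x$ is not small, then $u_x>u_y$ and $w(u_x,u_y)=1$. If
    $x$ is small, then the whole path consists of small keys, and
    $w(u_x,u_y)=1/2$. So the integrand of $Z(T_n)$ equals $2^{-k'}$,
    where $k'$ is the number of edges of $T_n$ between small keys.

    These $k'$ edges form a forest, and the ends of each of them are
    connected through the $k$ edges of $E_\ell$ between small keys.
    Comparing the numbers of connected components on the small keys
    gives $k\ge k'$. Thus the integrand of $p_\ell$ is at most that of
    $Z(T_n)$ almost everywhere.
\end{proof}

For $a=1$ the lemma gives the bound $n-1$, and for $a=0$ it gives
\eqref{eq:c0}. An intermediate value can beat both. For $n=7$, for
instance, the two extremes give $Z=1/64$ and $Z=1/63$, whereas the
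formulas below give $Z<1/78$ for $a=2/3$.

\subsection{The Weight of a Heap}

For the rest of this section, $a=2/3$. Define polynomials
\begin{equation}\label{eq:rec}
    G_0(y)=1+\frac y4,
    \qquad
    G_{h+1}(y)=1+\int_0^y G_h(z)^2\,dz .
\end{equation}

\begin{lemma}\label{lem:rec}
    If $s=2^{h+1}-1$, then $Z(T_s)=2\cdot 3^{-s}\,G_h(2)$.
\end{lemma}

\begin{proof}
    For $u\in[a,1]$, let $F_h(u)$ be the part of the integral $Z(T_s)$
    in which the root has value at most $u$, and let $A_h=F_h(a)$. If the
    root is small, the integrand vanishes unless all nodes are small.
    Hence $A_h=a^s\,2^{-(s-1)}=2\cdot3^{-s}$. If the root has value
    $u'>a$, its two edges only require the children to have values below
    $u'$. Therefore
    \[
        F_0(u)=u,
        \qquad
        F_{h+1}(u)=A_{h+1}+\int_a^u F_h(u')^2\,du' .
    \]
    Since $A_h^2=6A_{h+1}$, the functions
    $y\mapsto F_h(2/3+y/6)/A_h$ satisfy \eqref{eq:rec}. Setting $y=2$
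    completes the proof.
\end{proof}

Two steps of the recurrence give $G_1(y)=1+y+y^2/4+y^3/48$ and
\begin{equation}\label{eq:G2}
    G_2(y)=1+y+y^2+\frac{y^3}{2}+\frac{13y^4}{96}+\frac{y^5}{48}
           +\frac{y^6}{576}+\frac{y^7}{16128}.
\end{equation}
We need the following elementary inequality, which is verified in
Appendix~\ref{sec:appendix}.

\begin{claim}\label{clm:exp}
    For $0\le y\le2$, we have $G_2(y)\le e^{4y/3}$.
\end{claim}

\begin{lemma}\label{lem:growth}
    For $h\ge5$, we have $G_h(2)\le 2^{h+1}\cdot 7.65^{\,2^{h-3}}$.
\end{lemma}

\begin{proof}
    Let $\lambda_h=2^h/3$, $C_3=3/8$ and $D_3=5/8$, and set
    \[
        C_{h+1}=\frac{21\,C_h^2}{40\,\lambda_h},
        \qquad
        D_{h+1}=1+\Bigl(2+\frac{40}{\lambda_h}\Bigr)D_h^2 .
    \]
    We show by induction that, for $h\ge3$ and $0\le y\le 2$,
    \begin{equation}\label{eq:ind}
        G_h(y)\le C_h e^{\lambda_h y}+D_h .
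    \end{equation}
    By Claim~\ref{clm:exp}, $G_3(y)\le1+\frac38(e^{8y/3}-1)$, which is
    the case $h=3$. For the inductive step write $X=C_he^{\lambda_hy}$.
    Since $G_h$ is positive, we can square \eqref{eq:ind} and integrate,
    obtaining
    \[
        G_{h+1}(y)\le
        1+\frac{X^2}{2\lambda_h}+\frac{2XD_h}{\lambda_h}+2D_h^2 .
    \]
    The inequality $2XD_h\le X^2/40+40D_h^2$ now gives \eqref{eq:ind}
    for $h+1$.

    It remains to bound the two terms of \eqref{eq:ind} at $y=2$. The
    numbers $B_h=21\,C_he^{2\lambda_h}/(80\lambda_h)$ satisfy
    $B_{h+1}=B_h^2$. Since $e^{16/3}<207.2$, we have
    \[
        B_3=\frac{189}{5120}\,e^{16/3}<7.65,
        \qquad\text{and so}\qquad
        C_he^{2\lambda_h}\le4\lambda_h B_h
        \le 4\lambda_h\cdot7.65^{\,2^{h-3}} .
    \]
    Next, $D_4=1+17(5/8)^2=7.640625$ and $D_5=1+9.5\,D_4^2<556$. For
    $h\ge5$ we have $2+40/\lambda_h\le5.75$ and $D_h\ge2$, so
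    $6D_{h+1}\le(6D_h)^2$. As $6D_5<3336<7.65^4$, it follows that
    $D_h\le7.65^{\,2^{h-3}}$ for $h\ge 5$. Finally,
    $4\lambda_h+1\le2^{h+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:worst}]
    For $s=2^{h+1}-1$ we have $2^{h-3}=(s+1)/16$. By
    Lemmas~\ref{lem:rec} and~\ref{lem:growth},
    \[
        \log\frac1{Z(T_s)}\ \ge\ c_1s-O(\log (s+1)),
    \]
    where the error term absorbs the cases $h<5$.

    For general $n$, delete from $T_n$ the $O(\log n)$ nodes whose
    subtrees are not perfect. What is left is a forest of $O(\log n)$
    perfect trees with $n-O(\log n)$ nodes in total. Since $w\le1$, the
    weight $Z(T_n)$ is at most the product of their weights. Hence
    $\log(1/Z(T_n))\ge c_1n-O(\log^2n)$, and Lemma~\ref{lem:count}
    applies.
\end{proof}

\section{The Average-Case Lower Bound}

The random walk of Lemma~\ref{lem:count} does not have the distribution
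of a run on a random input, so Theorem~\ref{thm:average} requires a
separate argument. An algorithm that nearly meets the information bound
learns almost nothing beyond the heap order. In particular, it rarely
learns the order of two sibling leaves. On the other hand, whenever it
first connects three keys of similar value, it finds a chain of three
keys with constant probability. We show that, among very small values,
the heap has too few places for these chains.

\subsection{Wasted Information}

By averaging over the random choices, it suffices to treat a
deterministic algorithm. Let the keys have independent uniform values in
$[0,1]$, and let $L$ be the resulting outcome. Let $U_v$ be the value
placed at node $v$, and let $H\subseteq[0,1]^{T_n}$ be the set of all
heap-ordered vectors, so that $\vol H=\prod_v1/s_v$. Given $L=\ell$, the
vector $U$ is uniform on a polytope $P_\ell\subseteq H$ of volume
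$\Pr[L=\ell]$. Define the \emph{waste} of the algorithm by
\[
    W=\Ex\ln\frac{\vol H}{\vol P_L}.
\]
The expected number of comparisons is at least the entropy of $L$, which
in bits is
\begin{equation}\label{eq:waste}
    \Ex\log\frac{1}{\vol P_L}=\sum_v\log s_v+\frac{W}{\ln2}.
\end{equation}
Our task is thus to prove $W=\Omega(n)$.

Write $\KL{P}{Q}$ for relative entropy, in nats. We use its chain rule
\cite{ct}, and the standard consequence of Jensen's inequality
\begin{equation}\label{eq:dv}
    \Ex_P f\le\KL{P}{Q}+\ln\Ex_Q e^{f}.
\end{equation}
Call the uniform distribution on $H$ the \emph{reference} distribution.
Then $W$ is the expected relative entropy of the distribution of $U$
given $L$ with respect to the reference.

\begin{defn}
    A \emph{block} is the subtree of a node $v$ with $s_v=3$. A node
    that is in no block is an \emph{upper} node. An upper node is
    \emph{regular} if its subtree is perfect and has at least seven
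    nodes.
\end{defn}

Assume $n\ge4$, so that the root of every block has a parent, which is an
upper node. Ancestors of upper nodes are upper nodes. An upper node that
is not regular either has an imperfect subtree, or is a leaf whose parent
has one. So there are $O(\log n)$ of them, and the number of blocks is
$m\ge n/4-O(\log n)$.

The reference distribution can be generated from the root down. If the
parent of $v$ has value $g$ (take $g=1$ when $v$ is the root), then
$\Pr[U_v\le u]=(u/g)^{s_v}$ for $u\le g$. Two facts follow.
\begin{itemize}
    \item Under the reference, the variables $\xi_v=s_v\ln(g/U_v)$ are
    independent and exponentially distributed with mean one.

    \item Under the reference, the blocks are independent given the
    values of the upper nodes. If the parent of a block has value $g$,
    then all three of its values lie in a given subinterval of $[0,g]$
    of length $\delta$ with probability $(\delta/g)^3\ge\delta^3$.
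\end{itemize}

Fix an ordering of the blocks. The \emph{past} of a block $b$ consists of
$L$, the values of the upper nodes, and the values in the earlier blocks.
Let $K_b$ be the relative entropy of the distribution of the values in
$b$ given its past, with respect to their reference distribution given
the upper values. For an upper node $v$, let $K_v$ be the relative
entropy of the distribution of $\xi_v$ given $L$, with respect to the
exponential distribution. Relative entropy with respect to a product
distribution is at least the sum of the relative entropies of the
marginals. Together with the chain rule, this gives
\begin{equation}\label{eq:chain}
    \sum_{v\text{ upper}}\Ex K_v+\sum_{b}\Ex K_b\le W
\end{equation}
for every ordering of the blocks. All terms here are nonnegative.

\subsection{The Output of an Algorithm with Little Waste}

Let $\delta\in(0,1/9)$ be a constant, to be chosen later. We refer to the
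interval $[\delta,2\delta]$ as the \emph{band}.

\begin{defn}
    A block is \emph{high} if its parent has value at least $3\delta$. A
    high block is \emph{full} if its three values are in the band. A
    high block is \emph{spoiled} if the answers imply the order of its
    two leaves, or if one of its keys was compared with a key outside
    the block whose value is in the band.
\end{defn}

Let $N$ be the number of upper nodes with value below $3\delta$, let $F$
be the number of full blocks, and let $S$ be the number of spoiled
blocks. At most $2N$ blocks are not high.

\begin{claim}\label{clm:N}
    $\Ex N\le2W+2(9\delta)^{7/2}\,n+O(\log n)$.
\end{claim}

\begin{proof}
    Put $\tau_v=\frac72\ln\frac1{9\delta}$ for regular nodes, and
    $\tau_v=0$ for the other upper nodes. The regular nodes on a path
    from the root have distinct subtree sizes among $7,15,31,\ldots$,
    and the reciprocals of these numbers sum to at most $2/7$. So, for
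    an upper node $v$,
    \[
        \ln\frac1{U_v}=\sum_{v'}\frac{\xi_{v'}}{s_{v'}}
        \le\ln\frac1{9\delta}
          +\sum_{v'}\frac{(\xi_{v'}-\tau_{v'})^+}{s_{v'}},
    \]
    where $v'$ ranges over $v$ and its ancestors, and $z^+=\max(z,0)$.
    If $U_v<3\delta$, the last sum exceeds $\ln3>1$. Each $v'$ appears
    in the sums of at most $s_{v'}$ nodes, and therefore
    \[
        N\le\sum_{v\text{ upper}}(\xi_v-\tau_v)^+ .
    \]
    For an exponential variable $\xi$ of mean one and $\tau\ge0$, we
    have $\Ex e^{(\xi-\tau)^+/2}=1+e^{-\tau}$. Thus \eqref{eq:dv} gives
    $\Ex(\xi_v-\tau_v)^+\le2\Ex K_v+2e^{-\tau_v}$. Sum over the upper
    nodes and apply \eqref{eq:chain}.
\end{proof}

\begin{claim}\label{clm:F}
    $\Ex F\ge\delta^3m/2-\Ex N-W$.
\end{claim}

\begin{proof}
    The past of a block $b$ determines whether it is high. Suppose it
    is. Let $p$ be the probability that $b$ is full given its past, and
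    let $q\ge\delta^3$ be the corresponding reference probability. Apply
    \eqref{eq:dv} with $f=-\ln2$ when $b$ is full and $f=0$ otherwise.
    We get $-p\ln2\le K_b+\ln(1-q/2)$, and so $p\ge\delta^3/2-K_b$. There
    are at least $m-2N$ high blocks. Summing over them and using
    \eqref{eq:chain} gives
    $\Ex F\ge(\delta^3/2)(m-2\Ex N)-W$.
\end{proof}

\begin{claim}\label{clm:S}
    $\Ex S\le2W/\delta^3$.
\end{claim}

\begin{proof}
    Say that a high block is \emph{visibly spoiled} if the answers imply
    the order of its leaves, or if one of its keys was compared with a
    key $z$ that has its value in the band and lies at an upper node or
    in an earlier block. The past of the block determines whether this
    happens.

    For a visibly spoiled block $b$, some event of reference probability
    at least $\delta^3$ is impossible given the past:
    \begin{itemize}
        \item If the order of the leaves is implied, the opposite order
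        is impossible. It has reference probability $1/2$.
        \item If a key of $b$ was found larger than $z$, the three
        values cannot all lie in $(0,\delta)$.
        \item If a key of $b$ was found smaller than $z$, the three
        values cannot all lie in $(2\delta,3\delta)$.
    \end{itemize}
    In each case $K_b\ge-\ln(1-\delta^3)\ge\delta^3$. By
    \eqref{eq:chain}, the expected number of visibly spoiled blocks is
    at most $W/\delta^3$. Every spoiled block is visibly spoiled either
    in the chosen ordering of the blocks or in its reverse, and the
    claim follows.
\end{proof}

\subsection{Unavoidable Chains}

\begin{lemma}\label{lem:chains}
    $\Ex F\le42\Ex N+19\Ex S$.
\end{lemma}

\begin{proof}
    The \emph{band graph} has as vertices the keys with values in the
    band, and as edges the comparisons made so far between them. A
    \emph{birth} is a comparison that joins two components of this
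    graph, each with at most two keys, into a component with three or
    four keys. We call the new component a \emph{seed}. Different births
    produce disjoint seeds, and every component with at least three keys
    contains a seed. A seed is \emph{long} if, right after its birth,
    its edges include a directed path on three keys.

    We first show that a birth produces a long seed with conditional
    probability at least $1/6$. Condition on the set of keys in the
    band, on the values of all other keys, and on the answers so far.
    This determines whether the next comparison is a birth. The values
    in the band are then uniform subject only to the edges of the band
    graph. If a pair $x>y$ is joined to a single key $z$, the seed is
    long when the answer is $z>x$, or $y>z$, depending on which
    comparison is made. Either event has probability $1/3$. If two pairs
    are joined by comparing their larger keys, or their smaller keys,
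    the seed is always long. In the remaining case, the smaller key of
    one pair meets the larger key of the other. It wins with probability
    $1/6$, and then the seed is long. Summing over the steps of the
    algorithm,
    \begin{equation}\label{eq:seeds}
        \Ex[\text{number of seeds}]\le6\,\Ex[\text{number of long seeds}].
    \end{equation}

    Consider a block that is full and not spoiled. By $(\ast)$ there are
    directed paths from its root to its two leaves, and all values on
    these paths are in the band. No edge of the band graph leaves the
    block. So the block is a component of the final band graph, and it
    contains a seed. Hence there are at least $F-S$ seeds.

    Now consider a long seed, and suppose that all its keys are placed
    in high blocks that are not spoiled. The seed is connected in the
    band graph, so it lies in one such block. Its path on three keys
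    then implies the order of the two leaves, a contradiction. Thus
    every long seed has a key at an upper node, in a block that is not
    high, or in a spoiled block. In the first case the node is counted
    by $N$, since its value is at most $2\delta$. As seeds are disjoint,
    there are at most $N+3\cdot2N+3S$ long seeds. By \eqref{eq:seeds},
    $\Ex F-\Ex S\le6\,(7\Ex N+3\Ex S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:average}]
    Combining Claim~\ref{clm:F} with Lemma~\ref{lem:chains}, and then
    using Claims~\ref{clm:N} and~\ref{clm:S}, we get
    \[
        \frac{\delta^3m}{2}
        \le W+43\Ex N+19\Ex S
        \le\frac{125\,W}{\delta^3}+86\,(9\delta)^{7/2}\,n+O(\log n).
    \]
    The left side is at least $\delta^3n/8-O(\log n)$. Since $7/2>3$, we
    can fix $\delta$ so that $86\,(9\delta)^{7/2}\le\delta^3/16$; for
    example, $\delta=10^{-14}$ will do. Then
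    $W\ge\delta^6n/2000-O(\log n)$. The theorem follows from
    \eqref{eq:waste} and \eqref{eq:c0}.
\end{proof}

\section{Concluding Remarks}

Building a heap requires more than $1.401n$ comparisons in the worst
case, and exceeds the information bound by a linear term even on average.
Several questions are left open.
\begin{itemize}
    \item We have not proved the bound of $1.5n$ claimed in \cite{cc}. A
    rough numerical evaluation, on which none of the proofs rely,
    suggests that Lemma~\ref{lem:count} gives at most about $1.41n$ for
    any choice of $a$. A substantially better bound would then need a
    different way of answering comparisons.

    \item The proof of Theorem~\ref{thm:average} uses only a very narrow
    band of values. How large a gap to the information bound can be
    proved on average?

    \item The proof of Lemma~\ref{lem:count} works for any rooted tree
    in place of $T_n$, and so it applies to $d$-ary heaps. For which
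    trees is the best choice of $a$ strictly between $0$ and $1$?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{bj}
S.~W. Bent and J.~W. John.
Finding the median requires $2n$ comparisons.
In \emph{Proc. 17th ACM Symposium on Theory of Computing},
pages 213--216, 1985.

\bibitem{cc}
S.~Carlsson and J.~Chen.
The complexity of heaps.
In \emph{Proc. 3rd ACM-SIAM Symposium on Discrete Algorithms},
pages 393--402, 1992.

\bibitem{ct}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{eek}
S.~Edelkamp, A.~Elmasry, and J.~Katajainen.
Heap construction---50 years later.
\emph{The Computer Journal}, 60(5):657--674, 2017.

\bibitem{floyd}
R.~W. Floyd.
Algorithm 245: Treesort 3.
\emph{Communications of the ACM}, 7(12):701, 1964.

\bibitem{fg}
F.~Fussenegger and H.~N. Gabow.
A counting approach to lower bounds for selection problems.
\emph{Journal of the ACM}, 26(2):227--238, 1979.

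\bibitem{gm}
G.~H. Gonnet and J.~I. Munro.
Heaps on heaps.
\emph{SIAM Journal on Computing}, 15(4):964--971, 1986.

\bibitem{knuth}
D.~E. Knuth.
\emph{The Art of Computer Programming, Volume 3: Sorting and Searching}.
Addison-Wesley, second edition, 1998.

\bibitem{lr}
Z.~Li and B.~A. Reed.
Heap building bounds.
In \emph{Proc. 9th Workshop on Algorithms and Data Structures},
LNCS 3608, pages 14--23, 2005.

\bibitem{mr}
C.~J.~H. McDiarmid and B.~A. Reed.
Building heaps fast.
\emph{Journal of Algorithms}, 10(3):352--365, 1989.

\bibitem{schonhage}
A.~Sch\"onhage.
The production of partial orders.
\emph{Ast\'erisque}, 38--39:229--246, 1976.

\bibitem{williams}
J.~W.~J. Williams.
Algorithm 232: Heapsort.
\emph{Communications of the ACM}, 7(6):347--348, 1964.

\end{thebibliography}

\appendix

\section{Bounding a polynomial by an exponential}
\label{sec:appendix}

Here we prove Claim~\ref{clm:exp}. For $y\ge0$, the Taylor series gives
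\[
    e^{4y/3}\ge1+\frac43y+\frac89y^2+\frac{32}{81}y^3+\frac{32}{243}y^4
    +\frac{128}{3645}y^5+\frac{256}{32805}y^6+\frac{1024}{688905}y^7 .
\]
Subtract \eqref{eq:G2}, round the coefficients down, and drop the term of
degree seven, whose coefficient is positive. The result is
$e^{4y/3}-G_2(y)\ge y\,r(y)$, where
\[
    r(y)=\frac13-\frac y9-0.105\,y^2-0.004\,y^3
         +0.014\,y^4+0.006\,y^5+0.0014\,y^6 .
\]
As functions of $y^2$, the power $y$ is concave and the powers
$y^4,y^5,y^6$ are convex. Taking tangents at $y=3/2$, and weakening the
last three slightly, we obtain
\[
    y\le\frac{y^2}{3}+\frac34,\qquad
    y^4\ge4.5\,y^2-5.1,\qquad
    y^5\ge8.4\,y^2-11.4,\qquad
    y^6\ge15\,y^2-23 .
\]
Also, $y^3\le2y^2$ on $[0,2]$. Substituting these five inequalities gives
\[
    r(y)\ge0.078-0.016\,y^2\ge0.014>0
    \qquad\text{for } 0\le y\le2,
\]
which proves the claim. \qed

\end{document}
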